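\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,geometry}

\title{An Elementary Construction of Counterexamples to the First Zassenhaus Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\UU}{\mathcal U}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{notation}[defi]{Notation}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[defi]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\begin{document}

\begin{abstract}
Eisele and Margolis disproved the first Zassenhaus conjecture by showing that the integral group rings of certain metabelian groups contain units of order $pq$ which are not rationally conjugate to trivial units. We give a short, constructive proof of their theorems, for the same groups and the same partial augmentations. We write down two units in commutative group rings, one with denominators only at $p$ and one with denominators only at $q$. We then join them by a polynomial family of conjugate units and use the Chinese remainder theorem to find an integral member of the family. No characters, lattices or class groups are needed.
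\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, the obvious torsion elements in the unit group $\UU(\Z G)$ of its integral group ring are the elements $\pm g$ with $g\in G$, together with their conjugates. The first of three conjectures going back to Zassenhaus \cite{Zas} predicted that there are no others, provided one may conjugate with rational coefficients.

\begin{namedtheorem}[Zassenhaus Conjecture]
Every torsion element of $\UU(\Z G)$ is conjugate in $\UU(\Q G)$ to an element of $\pm G$.
\end{namedtheorem}

This is a theorem for nilpotent groups \cite{Weiss}, for groups having a normal Sylow subgroup with abelian complement \cite{Her06} and for cyclic-by-abelian groups \cite{CMR}. Starting from work of Cliff and Weiss \cite{CW}, Margolis and del R\'{\i}o derived inequalities for the partial augmentations of torsion units, and they singled out metabelian groups for which these inequalities leave room for a counterexample \cite{MdR1,MdR2}. Eisele and Margolis \cite{EM} proved that the hypothetical units exist. Their proof translates units into bimodules, builds these locally from summands of permutation lattices, and passes to $\Z$ by means of id\`eles, reduced norms, Fr\"ohlich's description of the locally free class group and Jacobinski's cancellation theorem. That last step also requires the irreducible characters of the group. We know of no other proof in the literature. The purpose of this article is to give one which consists of a few computations inside the group ring.

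The groups are as follows. Take distinct odd primes $p$ and $q$, an odd common divisor $d$ of $p-1$ and $q-1$, and generators $\alpha$ of $\F_{p^2}^\times$ and $\beta$ of $\F_{q^2}^\times$. The abelian group $A$ with generators $a,b,c$ and relations
\[
a^{(p^2-1)/d}=b^{(q^2-1)/d}=1,\qquad c^d=ab
\]
acts on the additive group $N=\F_{p^2}\oplus\F_{q^2}$ by
\[
(s,t)^a=(\alpha^ds,t),\qquad (s,t)^b=(s,\beta^dt),\qquad (s,t)^c=(\alpha s,\beta t).
\]
Put $G(p,q;d;\alpha,\beta)=N\rtimes A$. We prove both main theorems of \cite{EM}.

\begin{namedtheorem}[Theorem A]
Suppose that $\alpha\in\F_{7^2}$ and $\beta\in\F_{19^2}$ satisfy $\alpha^2-\alpha+3=0$ and $\beta^2-\beta+2=0$, and put $G=G(7,19;3;\alpha,\beta)$. Then $\UU(\Z G)$ has an element of order $7\cdot19$ which is conjugate in $\UU(\Q G)$ to no element of $\pm G$.
\end{namedtheorem}

\begin{namedtheorem}[Theorem B]
Given an odd integer $d>1$ and a positive integer $n$, there are infinitely many pairs of primes $p,q$ with the following property. For all choices of $\alpha$ and $\beta$, the integral group ring of $G=G(p,q;d;\alpha,\beta)$ has $n$ units of order $pq$ which are pairwise non-conjugate in $\UU(\Q G)$, and none of which is conjugate in $\UU(\Q G)$ to an element of $\pm G$.
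\end{namedtheorem}

The hypothesis $d>1$ is tacit in \cite{EM}, and Remark~\ref{rem:d1} shows that it is necessary. We also recover the general existence criterion \cite[Theorem 7.2]{EM} (Theorem~\ref{thm:main}), and \cite[Corollary 7.3]{EM} with a better bound (Corollary~\ref{cor:large}).

The argument has three steps.
\begin{enumerate}
\item We write down units $v\in\Z[1/p]N$ and $v'\in\Z[1/q]N$ with the desired partial augmentations. Each comes from choosing one line in every direction of an affine plane (Section~\ref{sec:example}).
\item Orthogonal idempotents cut $v$ and $v'$ into pieces, and up to conjugation by $G$ the two units have the same pieces. Two pieces can be exchanged by conjugating with three factors $1+z$, where $z^2=0$. So we can sort $v$ into $v'$ (Section~\ref{sec:diagonal}).
\item Replacing every factor $1+z$ by $1+tz$ gives a conjugate $u(t)$ of $v$ which depends polynomially on $t$. It has integer coefficients when $t$ is $q$-adically close to $0$ and $p$-adically close to $1$ (Section~\ref{sec:global}).
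\end{enumerate}

Several ingredients are borrowed. The groups, the inequalities \eqref{eq:ineq} and the numerical data for Theorem~A come from \cite{MdR2,EM}. The plan of solving the problem locally and then gluing is that of \cite{EM}, and so is the insight that an eigenvalue $1$ removes the obstruction to gluing. Section~6 of that paper explains this in terms of strong approximation, for which our Proposition~\ref{prop:glue} is an elementary substitute. Inserting a variable into a product of elementary matrices is familiar from the patching arguments of Quillen and Suslin \cite{Qui,Sus}, and the factorisation in Lemma~\ref{lem:exchange} is the one used for Whitehead's lemma. Corollary~\ref{cor:large} rests on Bose's affine difference set \cite{Bose}. The contribution of this article is the realisation of the local solutions inside the commutative ring $\Q N$, together with the sorting and interpolation that make them integral. No result of the papers just cited is used in the proofs, and the only outside fact needed for Theorem~B is that there are infinitely many primes congruent to $1$ modulo $d$.

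\begin{namedtheorem}[Notation and basic definitions]\normalfont
Let $G$ be a finite group and $R$ a subring of $\Q$.
\begin{enumerate}
\item For $x\in\Q G$ and $w\in\UU(\Q G)$ we put $x^w=w^{-1}xw$.
\item The \emph{partial augmentation} $\eps_{g^G}(x)$ is the sum of the coefficients of $x\in\Q G$ over the conjugacy class $g^G$. It is linear in $x$ and satisfies $\eps_{g^G}(xy)=\eps_{g^G}(yx)$, so it is invariant under conjugation by $\UU(\Q G)$. An element of $\pm G$ has only one non-zero partial augmentation.
\item A unit of $RG$ is called \emph{elementary} if it is a product of elements $1+z$ with $z\in RG$ and $z^2=0$. Note that $(1+z)^{-1}=1-z$.
\end{enumerate}
\end{namedtheorem}

\section{Diagonal units}\label{sec:diagonal}

In this section $G$ is any finite group, $N$ is an abelian normal subgroup of $G$, and $R=\Z[1/|N|]$. We fix a set $E\subseteq RN$ of non-zero, pairwise orthogonal idempotents which has sum $1$ and is stable under conjugation by $G$.

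\begin{defi}\label{def:type}
\begin{enumerate}
\item A \emph{piece over $e\in E$} is an element $\pi=en$ with $n\in N$. We write $[\pi]$ for its orbit under conjugation by $G$.
\item A \emph{diagonal unit} is a sum $v=\sum_{e\in E}en_e$ of one piece over each $e\in E$.
\item The \emph{type} of $v$ is the formal sum
\[
\tau(v)=\sum_{e\in E}[ev]
\]
in the free abelian group on the $G$-orbits of pieces.
\end{enumerate}
\end{defi}

A piece $\pi$ determines the idempotent $e=\pi^{|N|}$ over which it lies, and $\pi^g$ lies over $e^g$ for $g\in G$. If $N$ has exponent $m$, then every diagonal unit satisfies $v^m=1$. The elements of $N$ are diagonal units, and $G$-conjugate elements of $N$ have the same type.

Since $v=\sum_e ev$, the additive map $[\pi]\mapsto\eps_{g^G}(\pi)$ sends $\tau(v)$ to $\eps_{g^G}(v)$. Hence, for integers $\eps_i$, elements $g_i\in N$ and $g\in G$,
\begin{equation}\label{eq:pa}
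\tau(v)=\sum_i\eps_i\,\tau(g_i)\quad\Longrightarrow\quad
\eps_{g^G}(v)=\sum_i\eps_i\cdot\eps_{g^G}(g_i).
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $e\in E$ and $g\in G$ be such that $f=e^g$ differs from $e$. There is an elementary unit $w\in RG$ such that, for every diagonal unit $v$,
\[
v^w=(1-e-f)v+(ev)^g+(fv)^{g^{-1}}.
\]
In particular $v^w$ is a diagonal unit of the same type as $v$.
\end{lemma}

\begin{proof}
Put $x=eg=gf$ and $y=g^{-1}e=fg^{-1}$. Then $x=exf$ and $y=fye$, so $x^2=y^2=0$. Moreover $xy=e$ and $yx=f$. Therefore
\[
w=(1+x)(1-y)(1+x)=1-e-f+x-y
\]
is elementary, with inverse $1-e-f-x+y$. As $v$ commutes with $e$ and $f$, we get
\[
v^w=(1-e-f)v+yvx+xvy .
\]
Here $yvx=(ev)^g$ is a piece over $f$, and $xvy=(fv)^{g^{-1}}$ is a piece over $e$.
\end{proof}

We call the passage from $v$ to $v^w$ an \emph{exchange} between $e$ and $f$. It leaves all other pieces of $v$ unchanged.

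\begin{prop}\label{prop:sort}
Let $v$ and $v'$ be diagonal units of the same type. Suppose that every $G$-orbit in $E$ contains an idempotent $e$ with $ev'=e$. Then $v'=v^w$ for some elementary unit $w\in RG$.
\end{prop}

\begin{proof}
We turn $v$ into $v'$ by exchanges, treating one $G$-orbit $\{e_1,\dots,e_m\}$ of $E$ at a time. Number the orbit so that $e_mv'=e_m$. Conjugate pieces lie over conjugate idempotents, so $\sum_{k=1}^m[e_kv]=\sum_{k=1}^m[e_kv']$. Exchanges preserve this equation.

Let $i<m$, and suppose that $e_kv=e_kv'$ has been achieved for all $k<i$. Cancelling these terms, we find $k\geq i$ with $[e_kv]=[e_iv']$. We may assume that $k>i$, for if $k=i$ we first make an exchange between $e_i$ and $e_m$. Choose $g\in G$ with $(e_kv)^g=e_iv'$. Then $e_k^g=e_i$, and the exchange defined by $e_k$ and $g$ achieves $e_iv=e_iv'$ without disturbing the earlier pieces.

Eventually $e_kv=e_kv'$ for all $k<m$. Then $[e_mv]=[e_mv']=[e_m]$, so the piece $e_mv$ is idempotent. Hence $e_mv=(e_mv)^{|N|}=e_m=e_mv'$.
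\end{proof}

\section{A local-global principle for elementary conjugacy}\label{sec:global}

\begin{prop}\label{prop:glue}
Let $G$ be a finite group and let $p$ and $q$ be distinct primes. Suppose that $v\in\Z[1/p]G$ and $v'\in\Z[1/q]G$ are conjugate by an elementary unit of $\Z[1/pq]G$. Then some $\UU(\Q G)$-conjugate of $v$ lies in $\Z G$.
\end{prop}

\begin{proof}
Write $v'=v^w$ with $w=(1+z_1)\cdots(1+z_k)$, where $z_i\in\Z[1/pq]G$ and $z_i^2=0$. For a central indeterminate $T$ put
\[
u(T)=(1-Tz_k)\cdots(1-Tz_1)\cdot v\cdot(1+Tz_1)\cdots(1+Tz_k).
\]
This is a polynomial with coefficients in $\Z[1/pq]G$. It satisfies $u(0)=v$ and $u(1)=v'$, and $u(t)$ is conjugate to $v$ for every $t\in\Z$. Choose $m$ such that $(pq)^mu(T)$ has coefficients in $\Z G$, and then an integer $t$ with
\[
t\equiv0\bmod q^m,\qquad t\equiv1\bmod p^m.
\]
We obtain
\[
u(t)-v\in\frac{t}{(pq)^m}\,\Z G\subseteq\Z[1/p]G,\qquad
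u(t)-v'\in\frac{t-1}{(pq)^m}\,\Z G\subseteq\Z[1/q]G.
\]
Thus $u(t)\in\Z[1/p]G\cap\Z[1/q]G=\Z G$.
\end{proof}

\section{The counterexamples}\label{sec:example}

From now on $G=G(p,q;d;\alpha,\beta)$, and $N_p$ and $N_q$ are the two summands of $N$. Inside $G$ they are written multiplicatively, so that $(s,0)\cdot(0,t)=(s,t)$. The definition of $G$ is symmetric under interchanging $(p,\alpha,a)$ with $(q,\beta,b)$. Sums over $i$ or $j$ run from $0$ to $d-1$.

The action of $a$, $b$ and $c$ on the elements $(\alpha^i,\beta^j)$ preserves $i-j$ modulo $d$. A power of $c$ takes $(\alpha^i,\beta^j)$ to $(\alpha^{i-j},1)$, and $a$ changes the exponent of $\alpha$ by $d$. Hence the elements
\[
g_i=(\alpha^i,1),\qquad 0\leq i<d,
\]
represent the distinct $G$-classes of elements of order $pq$ in $N$. Reading indices modulo $d$, the element $(1,\beta^i)$ is conjugate to $g_{-i}$.

\begin{notation}
Let $D=\langle\alpha^d\rangle$, the subgroup of index $d$ in $\F_{p^2}^\times$. For $i\in\Z/d\Z$ put
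\[
r_i(p)=\bigl|\{t\in\F_p \mid \alpha+t\in\alpha^iD\}\bigr|,
\]
so that $\sum_ir_i(p)=p$. Define $r_i(q)$ in the same way, using $\beta$.
\end{notation}

Theorems A and B will follow from the next result.

\begin{thm}\label{thm:main}
Let $(\eps_i)_{i\in\Z/d\Z}$ be integers with sum $1$ such that
\begin{equation}\label{eq:ineq}
\sum_ir_{j+i}(p)\,\eps_i\geq0\quad\text{and}\quad
\sum_ir_{j+i}(q)\,\eps_{-i}\geq0\qquad\text{for all }j.
\end{equation}
Then $\Z G$ contains a unit $u$ of order $pq$ whose partial augmentation is $\eps_i$ at $g_i$ and zero at all other classes. If at least two of the $\eps_i$ are non-zero, then $u$ is conjugate in $\UU(\Q G)$ to no element of $\pm G$.
\end{thm}

For large primes the inequalities hold automatically.

\begin{corollary}\label{cor:large}
Let $(\eps_i)_{i\in\Z/d\Z}$ be integers with sum $1$. If $p$ and $q$ are both at least $d(d-1)\sum_i\eps_i^2$, then the conclusions of Theorem~\ref{thm:main} hold.
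\end{corollary}

\begin{proof}
By symmetry it suffices to check the first inequality in \eqref{eq:ineq}. Write $r_i=r_i(p)$. The sum $\sum_ir_i^2$ counts the pairs $(s,t)\in\F_p^2$ such that $\alpha+s=z(\alpha+t)$ for some $z\in D$. If $z\in\F_p$, this equation forces $z=1$ and $s=t$, which gives $p$ pairs. If $z\notin\F_p$, then $1,z$ is an $\F_p$-basis of $\F_{p^2}$, so the equation $s-zt=(z-1)\alpha$ has exactly one solution. Since $d$ is coprime to $p+1$, the group $D\cap\F_p^\times=\langle\alpha^{d(p+1)}\rangle$ has order $(p-1)/d$. Therefore
\[
\sum_ir_i^2=p+\frac{p^2-p}{d},\qquad\text{that is,}\qquad
\sum_i\Bigl(r_i-\frac pd\Bigr)^2=\frac{p(d-1)}{d}.
\]
The Cauchy--Schwarz inequality and the bound on $p$ now give
\[
\sum_ir_{j+i}\,\eps_i=\frac pd+\sum_i\Bigl(r_{j+i}-\frac pd\Bigr)\eps_i
\geq\frac pd-\Bigl(\frac{p(d-1)}{d}\sum_i\eps_i^2\Bigr)^{1/2}\geq0.\qedhere
\]
\end{proof}

When $|\eps_i|\leq M$ for all $i$, it thus suffices that $p,q\geq d^3M^2$. The bound in \cite[Corollary 7.3]{EM} is $d^4M^2/(1-|\cos(2\pi/d)|)$.

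To prove Theorem~\ref{thm:main} we regard $\F_{p^2}$ as a plane over $\F_p$. For $S\subseteq\F_{p^2}$ write $\widehat S=\sum_{s\in S}(s,0)\in\Z N_p$. Let $E_p\subseteq\Z[1/p]N_p$ consist of the elements
\[
e_0=\frac1{p^2}\widehat{\F_{p^2}}\qquad\text{and}\qquad e_L=\frac1p\widehat L-e_0,
\]
where $L$ runs through the $p+1$ lines through the origin. Any two of these lines span the plane and meet only in the origin. So $\widehat L\,\widehat{L'}=p^2e_0$ for $L\neq L'$ and $\sum_L\widehat L=p^2e_0+p$, which shows that the members of $E_p$ are non-zero orthogonal idempotents with sum $1$. They are permuted by $G$.

As $d$ is coprime to $p+1$, the group $D$ maps onto $\F_{p^2}^\times/\F_p^\times$. Hence $D$ is transitive on the lines through the origin, and $\langle a\rangle$ is transitive on the $e_L$. We apply Definition~\ref{def:type} to the group $N_p\rtimes\langle a\rangle$, its normal subgroup $N_p$ and the set $E_p$, and we denote the resulting type by $\tau_p$.

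\begin{lemma}\label{lem:local}
Let $(\eps_i)_{i\in\Z/d\Z}$ be integers with sum $1$ such that $\mu_j=\sum_ir_{j+i}(p)\,\eps_i\geq0$ for all $j$. Then there is a diagonal unit $v_p\in\Z[1/p]N_p$ with
\[
\tau_p(v_p)=\sum_i\eps_i\,\tau_p\bigl((\alpha^i,0)\bigr),\qquad
e_0v_p=e_0,\qquad e_{\F_p}v_p=e_{\F_p}.
\]
\end{lemma}

\begin{proof}
The only piece over $e_0$ is $e_0$. The piece $e_L\cdot(s,0)$ depends only on the affine line $\ell=s+L$, because it equals
\[
\pi(\ell)=\frac1p\widehat\ell-e_0 .
\]
We have $\pi(\ell)^a=\pi(\alpha^d\ell)$. Let $K$ be the line $\alpha+\F_p$. Then the orbit $\kappa_j=[\pi(\alpha^{-j}K)]$ depends only on $j$ modulo $d$.

The pieces of $(\alpha^i,0)$ are $e_0$ and the $\pi(\ell)$ for the $p+1$ lines $\ell$ through the point $\alpha^i$. These lines are
\[
\alpha^i\F_p\qquad\text{and}\qquad\frac{\alpha^i}{\alpha+t}\,K\quad(t\in\F_p).
\]
Indeed, they all contain $\alpha^i$, and their directions differ because $1$ and the elements $\alpha+t$ are pairwise non-proportional over $\F_p$. The first line contributes $[e_{\alpha^i\F_p}]=[e_{\F_p}]$ to the type. The line indexed by $t$ contributes $\kappa_j$ when $\alpha+t\in\alpha^{j+i}D$. So
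\[
\tau_p\bigl((\alpha^i,0)\bigr)=[e_0]+[e_{\F_p}]+\sum_jr_{j+i}(p)\,\kappa_j,
\]
and consequently
\begin{equation}\label{eq:target}
\sum_i\eps_i\,\tau_p\bigl((\alpha^i,0)\bigr)=[e_0]+[e_{\F_p}]+\sum_j\mu_j\,\kappa_j .
\end{equation}

The $\mu_j$ are non-negative integers with sum $p$. We can therefore label the $p$ lines $L\neq\F_p$ through the origin by residues $j(L)$ modulo $d$, using each label $j$ exactly $\mu_j$ times. Since $D$ is transitive on directions, the $D$-orbit of $\alpha^{-j(L)}K$ contains a line $\ell_L$ parallel to $L$. The diagonal unit
\[
v_p=e_0+e_{\F_p}+\sum_{L\neq\F_p}\pi(\ell_L)
\]
has type \eqref{eq:target} and the other two required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $E_q$, with members $f_0$ and $f_L$, and the type $\tau_q$ by symmetry. Apply Lemma~\ref{lem:local} to $p$ and $(\eps_i)$ to get $v_p$, and to $q$ and $(\eps_{-i})$ to get $v_q$. With $x=(1,0)$ and $y=(0,1)$ put
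\[
v=v_p\,y\in\Z[1/p]N,\qquad v'=x\,v_q\in\Z[1/q]N .
\]
These are diagonal units for $G$, $N$ and the set $E=\{ef\mid e\in E_p,\ f\in E_q\}$. Let $\tau$ denote the corresponding type.

Because $N_p\rtimes\langle a\rangle$ centralises $N_q$, the rule $[\pi]\mapsto\sum_{f\in E_q}[\pi fy]$ is a well-defined additive map from the group in which $\tau_p$ takes its values to the group in which $\tau$ does. It sends $\tau_p(s)$ to $\tau(sy)$ for every diagonal unit $s\in\Z[1/p]N_p$. Applying it to the equation in Lemma~\ref{lem:local}, and arguing symmetrically for $q$, we obtain
\begin{equation}\label{eq:types}
\tau(v)=\sum_i\eps_i\,\tau(g_i)=\sum_i\eps_{-i}\,\tau\bigl((1,\beta^i)\bigr)=\tau(v').
\end{equation}
The middle equality holds because $(1,\beta^i)$ is conjugate to $g_{-i}$.

Every member of $E$ is conjugate under $\langle a,b\rangle$ to some $ef$ with $e\in\{e_0,e_{\F_p}\}$ and $f\in\{f_0,f_{\F_q}\}$. For these we have $ex=e$ and $fv_q=f$, so $efv'=ef$. By Proposition~\ref{prop:sort}, the units $v$ and $v'$ are conjugate by an elementary unit of $\Z[1/pq]G$. By Proposition~\ref{prop:glue}, they are conjugate in $\UU(\Q G)$ to some $u\in\Z G$.

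We have $v^{pq}=1$, while $v^p=y^p\neq1$ and $(v')^q=x^q\neq1$. Hence $u$ has order $pq$, and in particular it is a unit of $\Z G$. Its partial augmentations are those of $v$, which are as stated by \eqref{eq:pa} and \eqref{eq:types}. The last assertion follows because an element of $\pm G$ has only one non-zero partial augmentation.
\end{proof}

\begin{proof}[Proof of Theorem A]
The two quadratic polynomials are irreducible, since their discriminants $3\in\F_7$ and $12\in\F_{19}$ are non-squares. For $t$ in the prime field, the norms of $\alpha+t$ and $\beta+t$ are thus $t^2+t+3$ and $t^2+t+2$. The norms $3$ and $2$ of $\alpha$ and $\beta$ are primitive roots modulo $7$ and $19$, so neither $\alpha$ nor $\beta$ is a square or a cube. Also $\beta$ is not a fifth power, as $\beta^4=2-3\beta\notin\F_{19}$. This confirms that $\alpha$ and $\beta$ generate the multiplicative groups, which have orders $48$ and $360$.

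Now $\alpha+t\in\alpha^i\langle\alpha^3\rangle$ if and only if its norm is $3^i$ times a cube, and likewise for $\beta$ with $2^i$ in place of $3^i$. For $i=0,1,2$ these cosets of the cubes are
\[
\begin{array}{llll}
\text{in }\F_7: & \{\pm1\}, & \{\pm3\}, & \{\pm2\},\\
\text{in }\F_{19}: & \{\pm1,\pm7,\pm8\}, & \{\pm2,\pm3,\pm5\}, & \{\pm4,\pm6,\pm9\}.
\end{array}
\]
Both norms are invariant under $t\mapsto-1-t$. In each of the following tables the last column therefore counts once and all other columns count twice.
\[
\begin{array}{c|rrrr}
t\in\F_7&0&1&2&3\\\hline
t^2+t+3&3&-2&2&1\\
i&1&2&2&0
\end{array}
\qquad
\begin{array}{c|rrrrrrrrrr}
t\in\F_{19}&0&1&2&3&4&5&6&7&8&9\\\hline
t^2+t+2&2&4&8&-5&3&-6&6&1&-2&-3\\
i&1&2&0&1&1&2&2&0&1&1
\end{array}
\]
So $(r_0,r_1,r_2)$ is $(1,2,4)$ for $7$ and $(4,9,6)$ for $19$. Take $(\eps_0,\eps_1,\eps_2)=(2,-1,0)$. For $j=0,1,2$ the sums in \eqref{eq:ineq} are
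\[
2r_j(7)-r_{j+1}(7)=0,\ 0,\ 7\qquad\text{and}\qquad 2r_j(19)-r_{j-1}(19)=2,\ 14,\ 3 .
\]
They are non-negative, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $p$ and $q$ be any two distinct primes which are congruent to $1$ modulo $d$ and at least $2d^2(n+1)^2$. There are infinitely many such pairs. For $1\leq k\leq n$ apply Corollary~\ref{cor:large} with $\eps_0=k+1$, $\eps_1=-k$ and all other $\eps_i$ zero. We get units $u_k$ of order $pq$, none of which is conjugate in $\UU(\Q G)$ to an element of $\pm G$. They are pairwise non-conjugate because their partial augmentations at $g_0$ differ.
\end{proof}

\begin{remark}
The proof prescribes $u$ by a finite procedure without any search in the unit group. For Theorem~A the set $E$ has $9\cdot21=189$ members in four orbits, so $u=u(t)$ is obtained from $v$ using at most $370$ exchanges. We have not expanded it in the group basis. The numbers $0,0,7$ and $2,14,3$, which here count lines, occur in \cite[Proposition 7.11]{EM} as multiplicities of lattices.
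\end{remark}

\begin{remark}\label{rem:d1}
Theorem~B would be false for $d=1$. This remark is not used above. It relies on four known facts about a torsion unit $s\in\Z G$ of augmentation one.
\begin{enumerate}
\item[(i)] If $\eps_{g^G}(s)\neq0$, then the order of $g$ divides that of $s$ \cite[Theorem 2.3]{Her07}.
\item[(ii)] If the order of $s$ drops modulo a normal $q$-subgroup of $G$, then $\eps_{g^G}(s)=0$ whenever the $q$-part of $g$ has smaller order than that of $s$ \cite[Proposition 2]{Her08}.
\item[(iii)] If $G$ has a normal Sylow subgroup with abelian complement, then $s$ is conjugate in $\UU(\Q G)$ to an element of $G$ \cite{Her06}.
\item[(iv)] The same conclusion holds for any $G$ if all powers of $s$ have non-negative partial augmentations \cite[Theorem 2.5]{MRSW}.
\end{enumerate}
Let $d=1$ and, say, $p<q$. Then $G=(\F_{p^2}\rtimes\F_{p^2}^\times)\times(\F_{q^2}\rtimes\F_{q^2}^\times)$. The quotient $\bar G=G/N_q$ has order prime to $q$, and (iii) applies to it. The $q$-regular classes of $G$ map injectively to the classes of $\bar G$. So do the $q$-singular classes, since the non-trivial elements of $N_q$ form a single class of the second factor, which is a Frobenius group. Let $u\in\UU(\Z G)$ have order $pq$; as $pq$ is odd, $u$ has augmentation one. By (i) and (ii), the partial augmentations of any power of $u$ are supported on just one of these two sets of classes. The non-zero ones are thus partial augmentations of its image in $\Z\bar G$, and are positive by (iii). By (iv), $u$ is conjugate in $\UU(\Q G)$ to an element of $G$.
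\end{remark}

\begin{thebibliography}{MRSW87}

\bibitem[Bos42]{Bose} R.~C. Bose, \emph{An affine analogue of Singer's theorem}, J. Indian Math. Soc. (N.S.) \textbf{6} (1942), 1--15.

\bibitem[CMdR13]{CMR} M.~Caicedo, L.~Margolis and \'A.~del R\'{\i}o, \emph{Zassenhaus conjecture for cyclic-by-abelian groups}, J. Lond. Math. Soc. (2) \textbf{88} (2013), 65--78.

\bibitem[CW00]{CW} G.~Cliff and A.~Weiss, \emph{Finite groups of matrices over group rings}, Trans. Amer. Math. Soc. \textbf{352} (2000), 457--475.

\bibitem[EM18]{EM} F.~Eisele and L.~Margolis, \emph{A counterexample to the first Zassenhaus conjecture}, Adv. Math. \textbf{339} (2018), 599--641. Numbering as in arXiv:1710.08780.

\bibitem[Her06]{Her06} M.~Hertweck, \emph{On the torsion units of some integral group rings}, Algebra Colloq. \textbf{13} (2006), 329--348.

\bibitem[Her07]{Her07} M.~Hertweck, \emph{Partial augmentations and Brauer character values of torsion units in group rings}, arXiv:math/0612429.

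\bibitem[Her08]{Her08} M.~Hertweck, \emph{The orders of torsion units in integral group rings of finite solvable groups}, Comm. Algebra \textbf{36} (2008), 3585--3588.

\bibitem[MRSW87]{MRSW} Z.~Marciniak, J.~Ritter, S.~K. Sehgal and A.~Weiss, \emph{Torsion units in integral group rings of some metabelian groups, II}, J. Number Theory \textbf{25} (1987), 340--352.

\bibitem[MdR17a]{MdR1} L.~Margolis and \'A.~del R\'{\i}o, \emph{Cliff--Weiss inequalities and the Zassenhaus conjecture}, arXiv:1706.02483.

\bibitem[MdR17b]{MdR2} L.~Margolis and \'A.~del R\'{\i}o, \emph{An algorithm to construct candidates to counterexamples to the Zassenhaus conjecture}, arXiv:1710.05629.

\bibitem[Qui76]{Qui} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[Sus77]{Sus} A.~A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 235--252.

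\bibitem[Wei91]{Weiss} A.~Weiss, \emph{Torsion units in integral group rings}, J. Reine Angew. Math. \textbf{415} (1991), 175--187.

\bibitem[Zas74]{Zas} H.~Zassenhaus, \emph{On the torsion units of finite group rings}, in: Studies in Mathematics (in honor of A.~Almeida Costa), Instituto de Alta Cultura, Lisbon, 1974, 119--126.

\end{thebibliography}

\end{document}
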